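\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\sd}{\mathcal{S}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Steady states of quadratic diffusion with attraction]{Steady states of quadratic diffusion with long-range attraction: an elementary proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the aggregation equation with quadratic diffusion and an integrable attractive kernel on the real line. Burger, Di Francesco and Franek showed that, when the diffusivity is smaller than the mass of the kernel, there is exactly one steady state with given mass and center of mass, and that it is symmetric decreasing, compactly supported, $C^2$ on its support, and the global minimizer of the energy. We give a short self-contained proof of this theorem, under weaker assumptions on the kernel. A balance of forces yields a Hopf-type lemma, which compares two arbitrary steady states directly. Symmetry, monotonicity and minimality are then consequences of uniqueness. No spectral theory, rearrangement or concentration-compactness is used.
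\end{abstract}

\maketitle

\section{Introduction}

A population whose members attract each other at a distance, but avoid crowding, may settle into a group with sharp edges. A standard continuum description of this effect (cf.\ \cite{MCO,TBL}) couples degenerate diffusion with a nonlocal drift. With quadratic diffusion and in one space dimension it reads
\begin{equation}\label{eq:evo}
  \partial_t\rho=\partial_x\big(\rho\,\partial_x(\e\rho-G*\rho)\big),\qquad x\in\R,
\end{equation}
where $\e>0$ and the kernel $G$ is even, integrable, and decreasing on $x>0$. The associated energy is
\begin{equation}\label{eq:energy}
  E[\rho]=\frac{\e}{2}\int_\R\rho^2\,dx-\frac12\int_\R\rho\,G*\rho\,dx .
\end{equation}
For $\e<\int G$ this functional is not convex, so it is not clear that it has only one critical point.

Burger, Di Francesco and Franek \cite[Theorem 4.13]{BDF} settled this question. For $\e<\int G$ they obtained the following picture.
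\begin{itemize}
\item There is exactly one steady state with unit mass and zero center of mass.
\item It is symmetric, decreasing on $x>0$, supported on a bounded interval and $C^2$ there, with a nondegenerate maximum at the origin.
\item It is the global minimizer of $E$ at fixed mass.
\end{itemize}
Their proof takes a minimizer from Bedrossian's concentration-compactness result \cite{Bed} and obtains its shape from the strict Riesz rearrangement inequality. The derivative of a symmetric decreasing steady state is then identified through the strong Krein--Rutman theorem, and the principal eigenvalue is studied as a function of the support. A further argument deals with steady states that are not symmetric decreasing.

Two other proofs of uniqueness are known to us, both in greater generality. Both start from the theorem of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}, proved by continuous Steiner symmetrization, that every steady state is radially decreasing up to a translation. Kaib \cite{Kaib} combines it with the Krein--Rutman theorem in any dimension. Delgadino, Yan and Yao \cite{DYY} combine it with a new interpolation between radially decreasing densities, along which the energy is convex for all diffusion exponents $m\geq2$. We refer to \cite{Deng,LS} for recent accounts. In all three proofs, uniqueness is established among symmetric decreasing profiles, and separate work is needed to exclude all other profiles.

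In this paper we prove the whole theorem of \cite{BDF} without such a reduction. Given two steady states, we align the left endpoints of their supports and subtract from the wider one the largest multiple of the other that fits below it. Unless the difference vanishes identically, it has a double zero. On the other hand, a balance of forces shows that all its zeros in the smaller support are simple. This proves uniqueness. Next we minimize $E$ on a large interval, once among all densities and once among symmetric decreasing ones. Both minimizers are steady states, so they agree up to a translation, and this gives the shape and the minimality together. The only tools are Fubini's theorem, weak compactness in $L^2$ and elementary properties of convolutions. The argument is specific to one dimension and to quadratic diffusion, and does not recover the more general results of \cite{CHVY,Kaib,DYY}.

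Several ingredients have earlier sources. The force balance \eqref{eq:force} is used across a gap in \cite[Lemma 4.1]{BDF} to show that supports are connected. For homogeneous kernels, an equivalent representation of stationary states appears in \cite{CC,CCH}. Subtracting the largest admissible multiple is the classical way to show that a principal eigenvalue is simple, cf.\ \cite{KR}; a sliding argument for another nonlocal porous medium equation can be found in \cite{CGPS}. Minimizing first on a bounded set is the strategy of \cite{AB,CCP,Kaib}, and the test functions in Lemma \ref{lem:min} are those of \cite{BDF}. What is new, to our knowledge, is to apply the force balance to the \emph{difference} of two steady states with possibly different supports, and so to obtain uniqueness before anything is known about their shape.

Section \ref{sec:prelim} contains the assumptions, the force balance and the Hopf-type lemma. In Section \ref{sec:existence} we construct steady states by minimization. In Section \ref{sec:unique} we prove uniqueness and deduce the main result, Theorem \ref{thm:main}.

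\section{Preliminaries}\label{sec:prelim}

\textbf{Assumptions on the kernel.} In all that follows,
\begin{enumerate}
\item $G\in W^{1,1}(\R)$ is even,
\item $G'(x)<0$ for almost every $x>0$,
\item $\int_\R G\,dx=1$.
\end{enumerate}
The last condition is a normalization, achieved by dividing $G$ and $\e$ by $\int G$. It follows from (1) and (2) that $G$ is continuous, vanishes at infinity, and satisfies $0<G\leq G(0)$. The kernels of \cite{BDF} satisfy these assumptions. We do not need the conditions $G\in C^2$ and $G''(0)<0$ imposed there, so that $G(x)=\frac12e^{-|x|}$ is also covered.

If $f\in L^2$, then $G*f\in H^1$ with derivative $G'*f$; in particular $G*f$ is continuous and vanishes at infinity. If $f\in L^\infty$, then $G'*f$ is continuous and $G*f\in C^1$. Since $G'$ is odd,
\begin{equation}\label{eq:mono}
  G'*f(x)=\int_0^\infty G'(t)\,\big[f(x-t)-f(x+t)\big]\,dt .
\end{equation}
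We call $f$ \emph{symmetric decreasing} if it is even and nonincreasing on $x>0$. In that case the bracket in \eqref{eq:mono} is nonnegative for $x>0$, so $G*f$ is symmetric decreasing too.

As in \cite{BDF}, we work with nonnegative $L^2$ densities of unit mass, and we set
\[
  \pp=\Big\{f\in L^1(\R)\cap L^2(\R):\ f\geq0,\ \int_\R f\,dx=1\Big\}.
\]
A \emph{steady state} is a function $\rho\in\pp$ which solves $\rho\,\partial_x(\e\rho-G*\rho)=0$ in the weak sense, that is,
\begin{equation}\label{eq:stat}
  \frac\e2\,(\rho^2)'=\rho\;G'*\rho
\end{equation}
in the sense of distributions on $\R$. No further regularity is assumed. The right-hand side is integrable, so $\rho^2\in W^{1,1}(\R)$. Hence every steady state is continuous, bounded, and vanishes at infinity. Both \eqref{eq:stat} and $E$ are invariant under translations and reflections.

The first lemma says that the total force on the mass to the left of a point comes only from the mass to its right.

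\begin{lemma}[Force balance]\label{lem:force}
Let $0\leq w\in L^2(\R)$ and $z\in\R$. Then
\begin{equation}\label{eq:force}
  \int_{-\infty}^z w\;G'*w\,dx=\int_{-\infty}^z\int_z^{\infty}G'(x-y)\,w(x)\,w(y)\,dy\,dx\ \geq\ 0,
\end{equation}
and this quantity is zero only if $w=0$ almost everywhere on one of the two sides of $z$.
\end{lemma}

\begin{proof}
The function $G'(x-y)w(x)w(y)$ is integrable on $\R^2$ by Young's inequality. It is antisymmetric in $(x,y)$, so its integral over $(-\infty,z)^2$ is zero. This gives the identity. The rest follows because $G'(x-y)>0$ for almost all $(x,y)$ with $x<z<y$.
\end{proof}

\begin{lemma}[Hopf-type lemma]\label{lem:hopf}
Let $0\leq w\in L^2(\R)$ be bounded, continuous and not identically zero. Suppose that $w(z)=0$ and that $w$ solves \eqref{eq:stat} on $(-\infty,z)$. Then $w$ vanishes identically on one side of $z$, and $G'*w(z)\neq0$.
\end{lemma}

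\begin{proof}
The function $w^2\in W^{1,1}(-\infty,z)$ vanishes at $-\infty$ and at $z$. Integrating \eqref{eq:stat} over $(-\infty,z)$, we see that the quantity in \eqref{eq:force} is zero, so $w$ vanishes on one side of $z$. Therefore the integrand in $G'*w(z)=\int G'(z-y)w(y)\,dy$ has only one sign, and it is nonzero on a set of positive measure.
\end{proof}

\section{Existence of stationary solutions}\label{sec:existence}

From now on $0<\e<1$. For $0<R\leq\infty$ let $I_R=\{x\in\R:|x|\leq R\}$, and consider the convex sets
\[
  \pp_R=\{f\in\pp:\ f=0\text{ outside }I_R\},\qquad
  \sd_R=\{f\in\pp_R:\ f\text{ is symmetric decreasing}\}.
\]
We treat them together, writing $\kk_R$ for either one.

\begin{lemma}[Constrained minimizers]\label{lem:min}
If $R<\infty$, then $E$ attains its minimum on $\kk_R$. Moreover, there is $R_0<\infty$ such that $\inf_{\kk_R}E\leq-1/R_0$ whenever $R_0\leq R\leq\infty$.
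\end{lemma}

\begin{proof}
For $R<\infty$ the set $\kk_R$ is convex and closed in $L^2$, hence weakly closed, and on it $E[f]\geq\frac\e2\|f\|_{L^2}^2-\frac12G(0)$. So there is a minimizing sequence $f_n$ converging weakly in $L^2$ to some $f\in\kk_R$. Since $G\in L^2$, we have $G*f_n\to G*f$ pointwise, and also in $L^2(I_R)$ because $0\leq G*f_n\leq G(0)$. Thus the second term in \eqref{eq:energy} converges. The first is weakly lower semicontinuous, so $f$ is a minimizer.

The density $\sigma_r=\frac1{2r}\chi_{[-r,r]}$ belongs to $\kk_R$ for $R\geq r$, and
\[
  4r\,E[\sigma_r]=\e-\int_\R G(t)\Big(1-\frac{|t|}{2r}\Big)_+dt\ \longrightarrow\ \e-1<0\qquad\text{as }r\to\infty .
\]
Fix $r$ with $E[\sigma_r]<0$ and take $R_0=\max\{r,\,-1/E[\sigma_r]\}$.
\end{proof}

\begin{prop}[Minimizers are steady states]\label{prop:min}
Let $R_0\leq R\leq\infty$. Then every minimizer $f$ of $E$ on $\kk_R$ is a steady state.
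\end{prop}

\begin{proof}
Put $V=G*f$ and $\lambda=-2E[f]\geq2/R_0$, and define
\[
  g=\frac1\e\,(V-\lambda)_+\,\chi_{I_R},\qquad \psi=\e f-V+\lambda .
\]
We claim that $f=g$. The choice of $\lambda$ means that $\int\psi f\,dx=0$. We have $0\leq g\leq V/\e\in L^1\cap L^2$, and $g$ is symmetric decreasing if $f$ is, by \eqref{eq:mono}. Hence either $g=0$, or $h=g/\|g\|_{L^1}$ belongs to $\kk_R$. In the second case, since $f$ and $h$ have the same mass,
\[
  0\leq\frac{d}{dt}E[f+t(h-f)]\Big|_{t=0}=\int_\R\psi\,(h-f)\,dx=\int_\R\psi\,h\,dx .
\]
In both cases $\int\psi g\,dx\geq0$. On $I_R$ we have $\psi=\e(f-g)+(\lambda-V)_+$ and $(\lambda-V)_+\,g=0$. Therefore
\[
  0\leq\int_\R\psi\,(g-f)\,dx=-\e\int_\R(f-g)^2\,dx-\int_\R(\lambda-V)_+\,f\,dx,
\]
and the claim follows.

In particular $f$ is bounded and $V\in C^1$. So $f^2=\e^{-2}(V-\lambda)_+^2$ is $C^1$ on $I_R$, and $f$ solves \eqref{eq:stat} there. If $R=\infty$ we are done. If $R<\infty$, it remains to show that $f$ has no jump at $\pm R$. Since $\int V\,dx=1<2R\lambda$, there is $z\in I_R$ with $V(z)<\lambda$, and hence $f(z)=0$. We integrate \eqref{eq:stat} over $(-R,z)$ and use Lemma \ref{lem:force} to get
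\[
  -\frac\e2\,f(-R)^2=\int_{-\infty}^z f\;G'*f\,dx\geq0 .
\]
Thus $f(-R)=0$, and by reflection $f(R)=0$.
\end{proof}

\section{Uniqueness and shape of the stationary solution}\label{sec:unique}

We first show that a steady state solves a linear equation on a bounded interval. Derivatives at the endpoints of an interval are one-sided.

\begin{lemma}[Support and regularity]\label{lem:support}
Let $\rho$ be a steady state. Then $\{\rho>0\}$ is a bounded interval $(a,b)$, $\rho\in C^2([a,b])$, and
\begin{equation}\label{eq:linear}
  \e\rho'=G'*\rho,\qquad \e\rho''=G'*\rho'\qquad\text{on }[a,b].
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hopf}, $\rho$ has no zero between two points at which it is positive. So $\{\rho>0\}$ is an open interval $(a,b)$. On it $\rho=\sqrt{\rho^2}$ is $C^1$, and dividing \eqref{eq:stat} by $\rho$ we find a constant $\lambda$ such that
\begin{equation}\label{eq:EL}
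  \e\rho=G*\rho-\lambda\qquad\text{on the closure of }(a,b).
\end{equation}
Suppose that $(a,b)$ is unbounded. Then $\lambda=0$, because $\rho$ and $G*\rho$ vanish at infinity. As $G*\rho>0$ everywhere, the interval cannot have a finite endpoint. Thus $\e\rho=G*\rho$ on $\R$, and integration gives $\e=1$, a contradiction.

Since $G*\rho\in C^1(\R)$, \eqref{eq:EL} gives $\rho\in C^1([a,b])$ and the first equation in \eqref{eq:linear}. In particular $\rho$ is Lipschitz on $\R$. Hence $G'*\rho=G*\rho'$ has the continuous derivative $G'*\rho'$, which gives the remaining assertions.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
Any two steady states are translates of each other.
\end{prop}

\begin{proof}
After translating and relabelling, the two steady states $\rho_1,\rho_2$ are positive exactly on $(0,b_1)$ and $(0,b_2)$, with $b_1\leq b_2$. Set
\[
  s=\inf_{(0,b_1)}\frac{\rho_2}{\rho_1},\qquad w=\rho_2-s\rho_1 .
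\]
Then $w$ is continuous and nonnegative on $\R$, has compact support, and vanishes on $(-\infty,0]$. By \eqref{eq:linear} and linearity,
\[
  w\in C^1([0,b_1]),\qquad \e w'=G'*w\quad\text{on }[0,b_1].
\]
Multiplying by $w$, we see that $w$ solves \eqref{eq:stat} on $(-\infty,b_1)$.

Suppose that $w\not\equiv0$. By Lemma \ref{lem:hopf}, $\e w'(z)=G'*w(z)\neq0$ at every zero $z$ of $w$ in $[0,b_1]$. As $w\geq0$, there is then no zero in $(0,b_1)$, and at each endpoint $w$ either is positive or has nonzero slope. Hence $w(x)\geq c\,x(b_1-x)$ on $[0,b_1]$ for some $c>0$. On the other hand $\rho_1(x)\leq C\,x(b_1-x)$ there, because $\rho_1$ is Lipschitz and vanishes at both endpoints. So $\rho_2/\rho_1\geq s+c/C$ on $(0,b_1)$, contrary to the definition of $s$.

Therefore $\rho_2=s\rho_1$, and $s=1$ because the masses are equal.
\end{proof}

We can now prove the theorem of Burger, Di Francesco and Franek.

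\begin{thm}\label{thm:main}
Let $0<\e<1$. The equation $\rho\,\partial_x(\e\rho-G*\rho)=0$ has exactly one nonnegative solution $\rho\in L^2(\R)$ with unit mass and zero center of mass. It has the following properties.
\begin{itemize}
\item $\rho$ is even and Lipschitz, and its support is a bounded interval $[-L,L]$.
\item $\rho\in C^2([-L,L])$ and $\rho'<0$ on $(0,L]$.
\item $\rho$ attains its maximum at $x=0$, and $\rho''(0)<0$.
\item The global minimizers of $E$ on $\pp$ are precisely the translates of $\rho$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\rho$ be a minimizer of $E$ on $\sd_{R_0}$, given by Lemma \ref{lem:min}. It is symmetric decreasing, and it is a steady state by Proposition \ref{prop:min}. By Proposition \ref{prop:unique} every steady state is a translate of $\rho$, so $\rho$ is the only one with zero center of mass. Lemma \ref{lem:support} shows that $\rho$ is Lipschitz, that $\{\rho>0\}=(-L,L)$ for some $L<\infty$, and that $\rho\in C^2([-L,L])$.

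Let $0<x\leq L$. The bracket in \eqref{eq:mono}, with $f=\rho$, is nonnegative for all $t>0$ and positive for $L-x<t<L+x$. Hence $\e\rho'(x)=G'*\rho(x)<0$. The maximum of $\rho$ is thus at the origin, where \eqref{eq:linear} gives
\[
  \e\rho''(0)=-2\int_0^LG'(y)\,\rho'(y)\,dy<0 .
\]

Finally, for $R_0\leq R<\infty$ the minimum of $E$ on $\pp_R$ is attained at a steady state, that is, at a translate of $\rho$. So $E[\rho]\leq E[f]$ for every compactly supported $f\in\pp$. By truncation and normalization such functions are dense in $\pp$ for the $L^2$ norm, and $E$ is continuous on $L^2$ by Young's inequality. Hence $\rho$ and its translates minimize $E$ on $\pp$. Conversely, any minimizer on $\pp=\pp_\infty$ is a steady state by Proposition \ref{prop:min}, and so it is a translate of $\rho$.
\end{proof}

\begin{remark}[The case $\e\geq1$]
The nonexistence of steady states for $\e\geq1$, also proved in \cite{BDF}, follows in one dimension from the same identity \eqref{eq:EL}, whose derivation is valid for every $\e>0$. There $\lambda\geq0$, since either $(a,b)$ is unbounded and $\lambda=0$, or $\lambda=G*\rho(a)$. At a maximum point $x_0$ of $\rho$ we then have $\e\rho(x_0)\leq G*\rho(x_0)<\rho(x_0)$, because $G$ is positive with unit mass and $\rho$ is not constant. Hence $\e<1$.
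\end{remark}

\end{document}
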